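\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathsf S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Quantitative stability of optimal transport\\via contact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the stability estimates of S.~Wang and X.~Wang
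for Brenier maps whose source is an $L^p$ change of a BV density.
The proof rests on a pointwise fact. For slopes of norm at most $R$, the
Fenchel gap of any convex function is quadratically coercive with
constant $t/2$, outside a set whose reference measure is at most $tR$
times the total variation of the reference density. This holds because
the good set contains the range of an expanding map within distance
$tR$ of the identity. We use no second derivatives, no integration by
parts and no approximation of the potential. When one target is bounded,
we recover the optimal $W_2$ exponent $(p-1)/(4p-2)$ with the same
constant. When one target has a moment of order $q>2$, the same
inequality gives the optimal exponent and lowers the numerical constant
from $10$ to $4$.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Fix an absolutely continuous source $\rho\in\cP_2(\R^d)$. Each target
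$\mu\in\cP_2(\R^d)$ is the image of $\rho$ under its Brenier map $T_\mu$,
the optimal map for the quadratic cost. We want to bound
$\norm{T_\mu-T_\nu}_{L^2(\rho)}$ in terms of the Wasserstein distance
$W_2(\mu,\nu)$, with no regularity assumption on either target.

The problem is easy when $T_\mu=\nabla\phi$ is $1/t$-Lipschitz on $\R^d$.
In that case the Fenchel gap $g_\phi(x,y)=\phi(x)+\phi^*(y)-\ip{x}{y}$,
where $\phi^*$ is the convex conjugate, satisfies
\begin{equation}\label{eq:coercive}
g_\phi(x,y)\geq\frac t2|y-\nabla\phi(x)|^2,
\end{equation}
and one integrates this inequality against a nearly optimal plan.
This argument is due to Ambrosio; see Gigli~\cite{Gigli} and Li and
Nochetto~\cite{LiNochetto}.

H\"older estimates without regularity of the map were obtained by
Berman~\cite{Berman}, by M\'erigot, Delalande and Chazal~\cite{MDC}, and
by Delalande and M\'erigot~\cite{DM}. M\'erigot~\cite{Merigot} reached
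the sharp rate $W_1^{1/4}$ for bounded source densities with compact
support. Ford~\cite{Ford} and Ruan~\cite{Ruan} carried his method to
wider classes of marginals. These three works control the oscillation of
$\partial\phi$ on small balls, following Carlier, Delalande and
M\'erigot~\cite{CDM}, and this step introduces dimensional constants.
For log-concave sources and bounded targets, the better rate $W_2^{1/3}$
is now known through stability of the
potentials~\cite{OpenAI,LetrouitManole,RuanLogconcave,WWLogconcave}.

Wang and Wang~\cite{WW} treated $L^p$ changes of a BV density. Their
exponents are optimal in that class, only one target is constrained, and
the dimension enters only through a single source parameter. They apply
\eqref{eq:coercive} to the Moreau--Yosida envelope of $\phi$. To control
the resulting error, they mollify $\phi$, differentiate the
Hamilton--Jacobi equation of the envelope, and integrate a cubic vector
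field by parts. For unbounded targets, they introduce a further
approximation of $\phi$ and track a moment correction.

In this paper, we prove their two theorems by showing that
\eqref{eq:coercive} already holds for $\phi$ itself, for bounded slopes
and for all $x$ outside a small set. There is then no approximation
error to estimate. On the exceptional set and on the tails of $\mu$, the
triangle inequality is enough.

The good set is a set of contact with paraboloids, and we measure it by
an idea from the Alexandrov--Bakelman--Pucci method~\cite{CaffarelliCabre}.
For a convex function, the map from an upper contact point to the vertex
of its paraboloid is a contraction. Harvey and
Lawson~\cite{HarveyLawson} use this fact to prove a lemma of
S\l odkowski, and there is a similar estimate for balls rolling inside a
convex body~\cite{SchuettWerner}. Local bounds on the Lebesgue measure of
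the non-contact set are standard; see, for example,
Cassese~\cite[Lemma~4.1]{Cassese}. What we add is a dimension-free form
of such a bound for BV densities, and its use in
\eqref{eq:coercive}. We keep the coupling step of~\cite[Lemma~8]{WW}
and include its short proof.

\paragraph{AI use}
The argument was found and the text was written by Claude, an AI model.

\subsection{Main results}

We follow the notation of~\cite{WW}. Let $1<p\leq\infty$, with conjugate
exponent $p'\in[1,\infty)$. The source $\rho$ and a reference measure
$\rho_0$ are probability measures in $\cP_2(\R^d)$ such that
\begin{equation}\label{eq:source}
\rho_0=f_0\dd x,\quad f_0\in\BV(\R^d),\qquad
\rho=h\rho_0,\quad h\in L^p(\rho_0).
\end{equation}
With $m_\rho$ the mean of $\rho$, put
\[
B_0=|Df_0|(\R^d),\qquad \Lambda=\norm h_{L^p(\rho_0)},\qquad
M_\rho=\biggl(\int|x-m_\rho|^2\dd\rho\biggr)^{\!1/2}.
\]
These three numbers are positive. The source parameter and the exponent
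are
\[
\cS_p=M_\rho B_0\Lambda^{p'},\qquad \alpha_p=\frac1{2(p'+1)}.
\]
Thus $\alpha_p=(p-1)/(4p-2)$ for finite $p$, and $\alpha_\infty=1/4$.

\begin{theorem}[One bounded target]\label{thm:bounded}
Under \eqref{eq:source}, let $\mu,\nu\in\cP_2(\R^d)$ and
$\delta=W_2(\mu,\nu)$. If some ball of radius $R>0$ contains the support
of $\mu$, then
\[
\norm{T_\mu-T_\nu}_{L^2(\rho)}
\leq\delta+2\sqrt2\,R^{1-\alpha_p}(\cS_p\delta)^{\alpha_p}.
\]
\end{theorem}

\begin{theorem}[One target with a bounded moment]\label{thm:moment}
Under \eqref{eq:source}, let $\mu,\nu\in\cP_2(\R^d)$ and
$\delta=W_2(\mu,\nu)$. If $\int|y|^q\dd\mu\leq A^q$ with $q>2$ and $A>0$,
then
\[
\norm{T_\mu-T_\nu}_{L^2(\rho)}
\leq\delta+4A^{1-\beta_{p,q}}(\cS_p\delta)^{\beta_{p,q}},\qquad
\beta_{p,q}=\frac{\alpha_p(q-2)}{q-2\alpha_p}.
\]
\end{theorem}

Theorem~\ref{thm:bounded} is~\cite[Theorem~1]{WW}.
Theorem~\ref{thm:moment} is~\cite[Theorem~2]{WW} with $4$ in place of
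$10$. The examples of~\cite[Proposition~4]{WW}, which we do not revisit,
show that neither exponent can be increased. We prove
Theorem~\ref{thm:bounded} in Section~\ref{sec:bounded} and
Theorem~\ref{thm:moment} in Section~\ref{sec:moment}.

\section{One bounded target}\label{sec:bounded}

We use Brenier's theorem in the following
form~\cite[Theorem~2.12]{Villani}. For each $\mu\in\cP_2(\R^d)$, there is
a proper lower semicontinuous convex function $\phi$, differentiable
$\rho$-almost everywhere, such that $(\Id,\nabla\phi)_\#\rho$ is the
unique maximizer of $\int\ip{x}{y}\dd\sigma$ among couplings $\sigma$ of
$\rho$ and $\mu$. We call $\phi$ a Brenier potential, and
$T_\mu=\nabla\phi$. Recall that $g_\phi\geq0$, and that
$g_\phi(x,\nabla\phi(x))=0$ wherever $\phi$ is differentiable.

We first show that a small monotone perturbation of the identity misses
little mass. We then find such a map on whose range \eqref{eq:coercive}
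holds, and finally we integrate against a coupling. A map $V$ is
\emph{monotone} if $\ip{V(w)-V(w')}{w-w'}\geq0$ for all $w,w'$.

\begin{lemma}[Range of an expanding map]\label{lem:range}
Let $V\colon\R^d\to\overline B(0,R)$ be monotone and Lebesgue
measurable, and let $t>0$. If a Borel set $\Omega$ contains the range of
$\Id+tV$, then $\rho_0(\Omega^c)\leq tRB_0$.
\end{lemma}

\begin{proof}
For $s\geq0$, put $F_s=\Id+sV$. By monotonicity,
$|F_s(w)-F_s(w')|\geq|w-w'|$, so $F_s$ has a $1$-Lipschitz inverse on its
range. A $1$-Lipschitz map does not increase Lebesgue outer measure.
Hence $|F_s^{-1}(N)|\leq|N|$ for every Borel set $N$, or equivalently
\begin{equation}\label{eq:expand}
\int k(F_s(w))\dd w\leq\int k(x)\dd x
\qquad\text{for every Borel function }k\geq0.
\end{equation}
Let $f$ be a mollification of $f_0$. It is a smooth probability density
with $\int|\nabla f|\dd x\leq B_0$. Apply \eqref{eq:expand} with
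$k=f\one_\Omega$, then the fundamental theorem of calculus to
$s\mapsto f(F_s(w))$, then \eqref{eq:expand} with $k=|\nabla f|$:
\[
\int_\Omega f\dd x
\geq\int f(F_t(w))\dd w
\geq1-R\int_0^t\!\!\int|\nabla f|(F_s(w))\dd w\dd s
\geq1-tRB_0.
\]
It remains to let $f\to f_0$ in $L^1(\R^d)$.
\end{proof}

\begin{lemma}[Coercivity on the contact set]\label{lem:contact}
Let $\phi$ be proper, lower semicontinuous and convex, and let $R,t>0$.
There is a closed set $\Omega$ with $\rho_0(\Omega^c)\leq tRB_0$ such that
\[
g_\phi(x,y)\geq\frac t2|y-\nabla\phi(x)|^2
\]
whenever $\phi$ is differentiable at $x\in\Omega$,
$|\nabla\phi(x)|\leq R$ and $|y|\leq R$.
\end{lemma}

\begin{proof}
If $\phi^*=+\infty$ on all of $\overline B(0,R)$, take $\Omega=\R^d$.
Otherwise, consider
\begin{equation}\label{eq:psi}
\psi(w)=\max_{|y|\leq R}\Bigl\{\ip{w}{y}-\phi^*(y)+\frac t2|y|^2\Bigr\},
\qquad w\in\R^d.
\end{equation}
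The maximum is finite and attained because $\phi^*$ is proper and lower
semicontinuous. As a maximum of affine functions, $\psi$ is convex, hence
continuous. Define
\[
\Omega=\{w+tv:\ w\in\R^d,\ v\text{ attains the maximum in \eqref{eq:psi}}\}.
\]
These pairs $(w,v)$ form a closed set by semicontinuity, and $v$ stays in
a compact ball, so $\Omega$ is closed.

Choose a maximizer $V(w)$ for each $w$. It is a subgradient of $\psi$ at
$w$. Thus $V$ is monotone, and it is Lebesgue measurable because it
equals $\nabla\psi$ almost everywhere. Lemma~\ref{lem:range} gives
$\rho_0(\Omega^c)\leq tRB_0$.

Now let $x=w+tv\in\Omega$ be as in the statement. Up to a constant
independent of $y$, the expression in braces in \eqref{eq:psi} equals
$\frac t2|y-v|^2-g_\phi(x,y)$. It is maximal at $y=v$, so
\[
g_\phi(x,y)-\frac t2|y-v|^2\geq g_\phi(x,v)\geq0
\qquad\text{for all }|y|\leq R.
\]
The gap vanishes at $y=\nabla\phi(x)$, which forces $v=\nabla\phi(x)$.
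The last display is then the claim.
\end{proof}

The next lemma and its proof are those of Wang and
Wang~\cite[Lemma~8]{WW}. We write $\norm\cdot_2$ for the $L^2$ norm of a
random vector.

\begin{lemma}[A coupling with small gap]\label{lem:coupling}
Let $\mu,\nu\in\cP_2(\R^d)$, $\delta=W_2(\mu,\nu)$, and let $\phi$ be a
Brenier potential from $\rho$ to $\mu$. There are random vectors
$X\sim\rho$ and $Y\sim\mu$ such that
\[
\norm{Y-T_\nu(X)}_2=\delta,\qquad \E[g_\phi(X,Y)]\leq2M_\rho\delta.
\]
\end{lemma}

\begin{proof}
Take $Y\sim\mu$ and $Z\sim\nu$ with $\norm{Y-Z}_2=\delta$. Given $(Y,Z)$,
draw $X'$ from $\rho$ conditioned on $T_\mu=Y$, and $X$ from $\rho$
conditioned on $T_\nu=Z$. Then $X,X'\sim\rho$, $Y=T_\mu(X')$ and
$Z=T_\nu(X)$.

In the identity $\phi(X')+\phi^*(Y)=\ip{X'}{Y}$, the right side is
integrable, and $\phi$ and $\phi^*$ have affine minorants. Both terms on
the left are therefore integrable. Since $\E[\phi(X)]=\E[\phi(X')]$, we
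get $\E[g_\phi(X,Y)]=\E[\ip{X'-X}{Y}]$. Moreover
$\E[\ip{X'-X}{Z}]\leq0$, because $(X,Z)$ is the optimal coupling of
$\rho$ and $\nu$. Hence
\[
\E[g_\phi(X,Y)]\leq\E[\ip{X'-X}{Y-Z}]
\leq\bigl(\norm{X'-m_\rho}_2+\norm{X-m_\rho}_2\bigr)\delta
=2M_\rho\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
We may assume $\delta>0$. A common translation of the targets adds the
same vector to both maps, so we may also center the ball at the origin.
Take $\phi$, $X$, $Y$ as in Lemma~\ref{lem:coupling}, so that
\begin{equation}\label{eq:triangle}
\norm{T_\mu-T_\nu}_{L^2(\rho)}\leq\delta+\norm{T_\mu(X)-Y}_2.
\end{equation}
Set
\[
\varepsilon=\biggl(\frac{\cS_p\delta}R\biggr)^{\!2\alpha_p},\qquad
t=\frac{M_\rho\delta}{R^2\varepsilon},
\]
and let $\Omega$ be given by Lemma~\ref{lem:contact}. By H\"older's
inequality and $\cS_p\delta/R=\varepsilon^{p'+1}$,
\[
\rho(\Omega^c)\leq\Lambda(tRB_0)^{1/p'}
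=\biggl(\frac{\cS_p\delta}{R\varepsilon}\biggr)^{\!1/p'}=\varepsilon.
\]
On the event $H=\{|T_\mu(X)|\leq R,\ |Y|\leq R\}$, we have almost surely
\[
|T_\mu(X)-Y|^2\leq\frac2t\,g_\phi(X,Y)+4R^2\one_{\{X\notin\Omega\}}.
\]
The right side is nonnegative also outside $H$, so
\begin{equation}\label{eq:main}
\E\bigl[|T_\mu(X)-Y|^2\one_H\bigr]
\leq\frac{4M_\rho\delta}t+4R^2\varepsilon
=8R^2\varepsilon
=8R^{2-2\alpha_p}(\cS_p\delta)^{2\alpha_p}.
\end{equation}
Both $T_\mu(X)$ and $Y$ have law $\mu$, so $H$ has probability one.
The theorem follows from \eqref{eq:triangle} and \eqref{eq:main}.
\end{proof}

\begin{remark}[Geometry and sharpness of the contact estimate]
If $\phi$ is $R$-Lipschitz, exchanging two suprema shows that
$\psi(w)=\max_x\{\phi(x)-|x-w|^2/(2t)\}$, with maximizers $x=w+tv$.
So $\Omega$ consists of the points where a paraboloid with Hessian
$I_d/t$ touches the graph of $\phi$ from above. The bound $tRB_0$ can be
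attained. Take $d=1$, $\phi(x)=R|x|$ and $\rho_0$ uniform on $[-1,1]$, so
that $B_0=1$. With $y=-\phi'(x)$, inequality \eqref{eq:coercive} reads
$2R|x|\geq2tR^2$. When $tR\leq1$, it fails on a set of mass $tR$.
\end{remark}

\begin{remark}[Compact sources]
Suppose that $\rho$ is supported in a ball of radius $L$, and both
targets in one ball of radius $R$. Write $W_1=W_1(\mu,\nu)$ and start the
proof of Lemma~\ref{lem:coupling} from a $W_1$-optimal pair $(Y,Z)$.
Then $\E[g_\phi(X,Y)]\leq2LW_1$ and $\norm{Y-Z}_2^2\leq2RW_1$. With
$LW_1$ in place of $M_\rho\delta$, the argument above
recovers~\cite[Remark~3]{WW}:
\[
\norm{T_\mu-T_\nu}_{L^2(\rho)}\leq(2RW_1)^{1/2}
+2\sqrt2\,R^{1-\alpha_p}\bigl(LB_0\Lambda^{p'}W_1\bigr)^{\alpha_p}.
\]
\end{remark}

\section{One target with a bounded moment}\label{sec:moment}

The derivation of \eqref{eq:triangle} and \eqref{eq:main} did not use
the support of $\mu$. For an unbounded target, only the complement of
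$H$ remains to be estimated.

\begin{proposition}[Stability with a tail term]\label{prop:tail}
Under \eqref{eq:source}, let $\mu,\nu\in\cP_2(\R^d)$ and
$\delta=W_2(\mu,\nu)$. For all $R>0$,
\begin{equation}\label{eq:tail}
\norm{T_\mu-T_\nu}_{L^2(\rho)}\leq\delta+2\sqrt2\,
\biggl(R^{2-2\alpha_p}(\cS_p\delta)^{2\alpha_p}
+\int_{|y|>R}|y|^2\dd\mu\biggr)^{\!1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Assume $\delta>0$, and define $X$, $Y$ and $H$ as in the proof of
Theorem~\ref{thm:bounded}. Outside $H$, the longer of the vectors
$T_\mu(X)$ and $Y$ has norm greater than $R$, and $|T_\mu(X)-Y|$ is at
most twice that norm. Therefore
\[
|T_\mu(X)-Y|^2\one_{H^c}
\leq4|T_\mu(X)|^2\one_{\{|T_\mu(X)|>R\}}+4|Y|^2\one_{\{|Y|>R\}}.
\]
The right side has expectation $8\int_{|y|>R}|y|^2\dd\mu$. Add this to
\eqref{eq:main} and use \eqref{eq:triangle}.
\end{proof}

\begin{remark}
Proposition~\ref{prop:tail} implies~\cite[Proposition~12]{WW}.
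A splitting into a gap term, a source term and this same tail term
appears in Ruan~\cite[Section~1.2]{Ruan}. The source term there is a mean
squared oscillation of subgradients, whereas here it is the mass of
$\Omega^c$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
Assume $\delta>0$. The integral in \eqref{eq:tail} is at most
$A^qR^{2-q}$. Put
\[
z=\frac{\cS_p\delta}A,\qquad R=Az^{-2\alpha_p/(q-2\alpha_p)}.
\]
Then
\[
R^{2-2\alpha_p}(\cS_p\delta)^{2\alpha_p}=A^qR^{2-q}=A^2z^{2\beta_{p,q}},
\]
so the right side of \eqref{eq:tail} is at most
$\delta+4Az^{\beta_{p,q}}$.
\end{proof}

\end{document}
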